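\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\psm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
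\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\deghat}{\widehat{\mathrm{deg}}}

\title{A short proof of the arithmetic Siegel--Weil formula\\ for zero-dimensional Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sankaran's formula relating special cycles on zero-dimensional Shimura varieties to the central derivative of an incoherent Eisenstein series. At a finite place, the derivative of the Whittaker function is a sum of proportions of non-norms in nested balls, and by symmetry these proportions average to one half. One integration over the norm-one torus then gives the formula. We do not invoke the Siegel--Weil formula, the structure of degenerate principal series, or tables of Whittaker functions. The argument also corrects the normalization of the original statement at finitely many places.
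\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the arithmetic Siegel--Weil formula in dimension zero. Formulas of this kind, proposed by Kudla \cite{Kudla}, express arithmetic degrees of special cycles as Fourier coefficients of derivatives of Eisenstein series. Zero-dimensional instances appear in \cite{KRY,KY,AGHMP}, and Sankaran \cite{San} placed them in a common framework.

In that framework, $\calM$ is the Shimura variety of a torus, taken over a CM field $E$ with maximal totally real subfield $F$. It comes with the following data, recalled in Section \ref{sec:data}:
\begin{itemize}
\item an incoherent family $(\calV_v)$ of local Hermitian lines, with lattices $\calL_v$ at the finite places;
\item for each non-split place $v$, a local system of Hermitian lines on $\calM$ whose fibres differ from $(\calV_w)$ only at $v$, and which is equivariant for the norm-one torus $H$ of $E/F$.
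\end{itemize}
These determine cycles $\widehat Z(\alpha,\tau)$, defined by Green functions at finite and infinite places, and an Eisenstein series $E(\tau,s,\Phi^*)$ of parallel weight one.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{San}}]\label{thm:main}
For all such data and every $\alpha\in F^\times$,
\[
\deghat\widehat Z(\alpha,\tau)=-\#\calM(\bbC)\cdot E'_\alpha(\tau,0,\Phi^*).
\]
\end{theorem}

There is no restriction on the lattices, the ramification or the residue characteristics. One point in the statement needs care. At each finite non-split place, $\Phi^*$ involves a scaling constant $\kappa_v$. Our constant (Definition \ref{def:section}) can differ from the one implicit in \cite{San} at finitely many places. This change is forced. Proposition \ref{prop:compare} computes the derivative for every choice of constants, including that of \cite{San}, and shows that the identity fails for some $\alpha$ whenever the valuations differ from ours. So we also obtain the identity for the section printed in \cite{San} in every case where it holds. Section \ref{sec:KRY} gives an explicit case where it does not. At the real places we use Kudla's Green function; see Remark \ref{rem:arch}.

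The proof in \cite{San} rests on Ichino's Siegel--Weil formula, on results of Kudla and Sweet about degenerate principal series, and on explicit Whittaker formulas of Yang and of Kudla, Rapoport and Yang. The proof here needs none of these. Write $\Orb_\alpha$ for integration over the vectors of norm $\alpha$ in a local Hermitian line. We show directly that the local Whittaker functions satisfy
\[
W_{\alpha,v}(0)=\gamma_v\Orb_\alpha(f_v),
\qquad\text{and}\qquad
W'_{\alpha,v}(0)=\tfrac12\gamma_v\Orb_\alpha(G_v)\ \text{ if $\calV_v$ does not represent $\alpha$}.
\]
Here $f_v$ is the local Schwartz function, $G_v$ is the local Green function, and $\gamma_v$ is a Weil index. Averaging the degree of $\widehat Z(\alpha,\tau)$ over $H(F)\backslash H(\bbA_F)$ gives the product of the same local integrals. The sign in the theorem is $\prod_v\gamma_v$, and the factor $\frac12$ matches the Tamagawa number $2$ of $H$. Beyond the Euler factorization of Fourier coefficients, the only global inputs are Hasse's norm theorem, Weil's product formula and the class number formula.

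Several ingredients have close precedents. Reading Fourier coefficients as integrals over the fibres of a quadratic form goes back to Weil \cite{Weil65}. The expansion in Lemma \ref{lem:finite}, and the expression of the derivative as a torus average, are used by Yuan, Zhang and Zhang \cite[Chapter 6]{YZZ}; see \cite[Proposition 2.9]{Guo} for recent explicit evaluations. Lemma \ref{lem:real} is a classical calculation going back to Siegel, and the set $\Diff(\alpha)$ is Kudla's. What we add is the symmetry argument of Proposition \ref{prop:key}. With the right choice of $\kappa_v$, it matches the derivative with Sankaran's Green function at every finite non-split place, wild ones included, with no Gauss sums and no explicit volumes.

\section{Preliminaries}

Let $N=N_{E/F}$, let $\eta$ be the quadratic character of $E/F$, and let $H=\ker N$, a torus over $F$. Put $[H]=H(F)\backslash H(\bbA_F)$. Let $\psi=\psi_\bbQ\circ\mathrm{tr}_{F/\bbQ}$, so that $\psi_v(b)=e^{2\pi ib}$ at real places, and give $F_v$ the self-dual measure. For finite $v$, write $\calO_v$, $\fp_v$ and $q_v$ for the ring of integers of $F_v$, its maximal ideal and its residue cardinality. Write $\fd_v$ for the different of $F/\bbQ$ at $v$. We drop the subscript $v$ when the place is fixed.

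\subsection{Arithmetic degrees}

An adelic metric on the trivial bundle of a zero-dimensional variety $X/E$ amounts to a family of Green functions $g_v$ on the sets $X(E_v^\alg)$, almost all zero. Its degree is
\begin{equation}
\deghat\,(g_v)_v=\sum_v\ \sum_{z\in X(E_v^\alg)}g_v(z).
\end{equation}
We extend this definition linearly to complex-valued functions.

\subsection{Hermitian lines and measures}

Let $V$ be a Hermitian line over $E_v=E\otimes_FF_v$, and put $Q(x)=\frac12\langle x,x\rangle$. We say that $V$ \emph{represents} $t\in F_v^\times$ if $Q(x)=t$ for some $x$. The solutions then form one free $H(F_v)$-orbit. The represented elements form a coset of $N(E_v^\times)$, a subgroup of index two if $v$ is non-split and of index one otherwise.

Give $V$ the measure $dx$ that is self-dual for $\psi_v(Q(x+y)-Q(x)-Q(y))$. A basis identifies $(V,Q)$ with $(E_v,\xi N)$ for some $\xi\in F_v^\times$. Then $dx/|Q(x)|$ is a Haar measure on $E_v^\times$ that does not depend on $\xi$. Normalize $dh$ on $H(F_v)$ so that the quotient measure on $N(E_v^\times)$ is $dt/|t|$. For $t\in F_v^\times$ set
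\[
\Orb_t(f)=\int_{H(F_v)}f(hx)\,dh\quad\text{if } Q(x)=t,
\]
and $\Orb_t(f)=0$ if $t$ is not represented. By the choice of $dh$,
\begin{equation}\label{eq:polar}
\int_Vf(x)\,u(Q(x))\,dx=\int_{F_v}\Orb_t(f)\,u(t)\,dt
\end{equation}
for integrable $f$ and bounded measurable $u$. If $v$ is non-split, then $H(F_v)$ is compact, and we write $\nu_v$ for its volume. If $v$ is finite and unramified in $E$, and $\fd_v=\calO_v$, then the norm is surjective on units, so
\begin{equation}\label{eq:units}
\vol H(\calO_v)=\vol(\calO_{E_v}^\times)/\vol(\calO_v^\times)=L_v(1,\eta)^{-1}.
\end{equation}

Let $S$ be a finite set containing all places not covered by \eqref{eq:units}. Give $H(\bbA_F)$ the product of the measures $dh$ for $v\in S$ and of the measures with $\vol H(\calO_v)=1$ for $v\notin S$. The class number formula for $E/F$ reads
\begin{equation}\label{eq:volume}
\vol[H]=2L^S(1,\eta),
\end{equation}
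where the superscript omits the Euler factors in $S$. Indeed, with the analogous measures, the group of idele classes of absolute value one of $k=E$ or $F$ has volume $\mathrm{Res}_{s=1}\zeta_k^S(s)$ \cite{Tate}. The norm map between these two groups has kernel $[H]$, by Hasse's norm theorem, and image of index two.

\subsection{Whittaker functions and Eisenstein series}

The series in \cite{San} are defined on $U(1,1)$. They are evaluated at points of $\SL_2(\bbA_F)$, and the cosets in the defining sum have representatives in $\SL_2(F)$. We may therefore work on $\SL_2$. Let $B$ be its upper triangular subgroup, and put $n(b)=\psm{1&b\\0&1}$, $m(a)=\psm{a&0\\0&a^{-1}}$ and $w_0=\psm{0&-1\\1&0}$. The Weil representation $\omega$ on Schwartz functions on $V$ satisfies
\begin{equation}\label{eq:weil}
\begin{gathered}
\omega(n(b))\varphi(x)=\psi_v(bQ(x))\varphi(x),\qquad
\omega(m(a))\varphi(x)=\eta_v(a)|a|\varphi(ax),\\
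\omega(w_0)\varphi(0)=\gamma(V)\int_V\varphi(x)\,dx.
\end{gathered}
\end{equation}
We use three standard properties of the Weil index $\gamma(V)$, a root of unity \cite{Weil64}.
\begin{itemize}
\item Multiplying $Q$ by $\xi\in F_v^\times$ multiplies $\gamma(V)$ by $\eta_v(\xi)$.
\item If $v$ is as in \eqref{eq:units} and $V$ represents a unit, then $\gamma(V)=1$.
\item For a Hermitian line $V$ over $E$, we have $\prod_v\gamma(V_v)=1$.
\end{itemize}

A \emph{section} is a smooth function $\Phi(g,s)$, holomorphic in $s$, such that $\Phi(n(b)m(a)g,s)=\eta(a)|a|^{s+1}\Phi(g,s)$. Let $\tau=(\tau_v)_{v\mid\infty}$ with $y_v=\mathrm{Im}\,\tau_v>0$. Let $g_\tau\in\SL_2(\bbA_F)$ have components $n(\mathrm{Re}\,\tau_v)m(\sqrt{y_v})$ at real places and $1$ at finite places. Set
\[
E(\tau,s,\Phi)=\prod_{v\mid\infty}y_v^{-1/2}\sum_{\delta\in B(F)\backslash\SL_2(F)}\Phi(\delta g_\tau,s).
\]
Suppose $\Phi=\otimes\Phi_v$, $\alpha\in F^\times$ and $\mathrm{Re}\,s>1$. The Bruhat decomposition gives the $\alpha$-th term of the Fourier expansion as
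\begin{equation}\label{eq:euler}
E_\alpha(\tau,s,\Phi)=\prod_vW_{\alpha,v}(s),\qquad
W_{\alpha,v}(s)=y_v^{-1/2}\int_{F_v}\Phi_v(w_0n(b)g_{\tau,v},s)\,\psi_v(-\alpha b)\,db,
\end{equation}
where $y_v=1$ for finite $v$.

\section{The data}\label{sec:data}

We recall the hypotheses of \cite[\S3]{San}.

\subsection{The Shimura variety}

Let $\calM$ be the canonical model over $E$ of the Shimura variety of a rational torus at neat level, where $E$ contains the reflex field. We identify each $\calM(E_v^\alg)$ with $\calM(\bbC)$. This is a non-empty finite set, on which $[H]$ acts through the reciprocity law. We use nothing else about $\calM$.

\subsection{Hermitian lines and lattices}

For each place $v$ of $F$ we are given a Hermitian line $\calV_v$ over $E_v$, positive definite if $v$ is real. The family is \emph{incoherent}: it is not the family of completions of a line over $E$. For finite $v$ we are given an $\calO_{E_v}$-lattice $\calL_v\subset\calV_v$, self-dual for almost all $v$. Put
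\[
\varphi_v=f_v=\mathbf 1_{\calL_v}\quad(v\text{ finite}),\qquad
\varphi_v(x)=e^{-2\pi Q(x)},\quad f_v(x)=e^{2\pi i\tau_vQ(x)}\quad(v\text{ real}).
\]
For non-split $v$, fix a non-norm $\varsigma_v\in F_v^\times$: a uniformizer if $v$ is inert, a unit if $v$ is finite and ramified, and $-1$ if $v$ is real. Let $\calV_v'$ be the vector space $\calV_v$ with the form $Q'=\varsigma_vQ$. Each element of $F_v^\times$ is represented by exactly one of $\calV_v$ and $\calV_v'$.

\subsection{Local systems}

For each non-split $v$ and each $z\in\calM(\bbC)$ we are given a Hermitian line $\bbV_z^{(v)}$ over $E$ and an isometry
\[
\beta_z\colon\bbV_z^{(v)}\otimes_E\bbA_E\longrightarrow\calV_v'\times{\prod_{w\ne v}}'\calV_w,
\]
where the product is restricted with respect to the $\calL_w$. For $h\in H(\bbA_F)$ there are isometries $r(h)\colon\bbV_z^{(v)}\to\bbV_{hz}^{(v)}$ such that
\begin{equation}\label{eq:equiv}
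\beta_{hz}\circ r(h)=uh\cdot\beta_z\qquad\text{for some }u=u(h,z)\in\widehat\calO_E^\times.
\end{equation}

\section{Eisenstein series and Green functions}

Fix $\tau$ and $\alpha\in F^\times$, and write $\gamma_v=\gamma(\calV_v)$.

\subsection{The section $\Phi^*$ and its Whittaker functions}

Let $\kappa=(\kappa_v)$ be a finite idele of $F$. For $g\in\SL_2(F_v)$ with bottom row $(c,d)$, put
\begin{equation}\label{eq:section}
\Phi_v^\kappa(g,s)=\omega(g)\varphi_v(0)\cdot
\begin{cases}
\max(|c|,|\kappa_vd|)^{-s},&v\text{ finite},\\
(c^2+d^2)^{-s/2},&v\text{ real},
\end{cases}
\end{equation}
and let $\Phi^\kappa=\otimes\Phi_v^\kappa$. At real places, and wherever $\kappa_v$ is a unit, this is the standard section attached to $\varphi_v$.

\begin{definition}\label{def:section}
For finite non-split $v$, let $\fa_v$ be the fractional ideal generated by $Q(\calL_v)$. Let $e_v$ be the number of integers $i\ge1$ for which $\eta_v$ is non-trivial on $1+\fp_v^i$; thus $e_v=0$ unless $v$ is wildly ramified in $E$. Let $\kappa_v^*$ be a generator of $\fd_v\fa_v\fp_v^{e_v}$. For split $v$, let $\kappa_v^*=1$. We set $\Phi^*=\Phi^{\kappa^*}$.
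\end{definition}

The next two lemmas hold for the Whittaker functions of any $\Phi^\kappa$. Call a finite place $v$ \emph{good} if it is unramified in $E$, if $\fd_v=\calO_v$, if $\alpha$ and $\kappa_v$ are units, and if $(\calL_v,Q)\simeq(\calO_{E_v},\alpha N)$. Almost all places are good, because units are norms at unramified places.

\begin{lemma}\label{lem:finite}
Let $v$ be finite, and put $\fc=\kappa_v\fd_v^{-1}$. For a fractional ideal $I\subset F_v$, let $A(I)$ be the mean value of $t\mapsto\Orb_t(f_v)$ on the ball $\alpha+I$. Then
\begin{equation}\label{eq:balls}
W_{\alpha,v}(s)=\gamma_v(1-q^{-s})\sum_{n\ge0}q^{-ns}A(\fp^n\fc).
\end{equation}
This is a polynomial in $q^{-s}$, and:
\begin{enumerate}[(i)]
\item $W_{\alpha,v}(0)=\gamma_v\Orb_\alpha(f_v)$;
\item if $\calV_v$ does not represent $\alpha$, then $W'_{\alpha,v}(0)=\gamma_v\log q\,\sum_{n\ge0}A(\fp^n\fc)$;
\item if $v$ is good, then $W_{\alpha,v}(s)=L_v(s+1,\eta)^{-1}$.
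\end{enumerate}
\end{lemma}

\begin{proof}
The bottom row of $w_0n(b)$ is $(1,b)$. For $\mathrm{Re}\,s>1$, equations \eqref{eq:weil} and \eqref{eq:polar} give the absolutely convergent integral
\[
W_{\alpha,v}(s)=\gamma_v\iint\Orb_t(f_v)\,\psi_v(b(t-\alpha))\max(1,|\kappa_vb|)^{-s}\,dt\,db.
\]
Insert the expansion
\[
\max(1,|\kappa_vb|)^{-s}=(1-q^{-s})\sum_{n\ge0}q^{-ns}\,\mathbf 1_{\kappa_v^{-1}\fp^{-n}}(b).
\]
The $n$-th indicator function has Fourier transform $\mathbf 1_{\fp^n\fc}/\vol(\fp^n\fc)$, which proves \eqref{eq:balls}.

The function $t\mapsto\Orb_t(f_v)$ is invariant under the open group $N(\calO_{E_v}^\times)$. Hence $A(\fp^n\fc)=\Orb_\alpha(f_v)$ for large $n$. So \eqref{eq:balls} is a polynomial in $q^{-s}$, and (i) and (ii) follow.

If $v$ is good, then $\gamma_v=1$, $\fc=\calO_v$ and $A(\calO_v)=\vol(\calL_v)=1$. For $n\ge1$ the ball $\alpha+\fp^n$ consists of units, so $A(\fp^n)=\vol H(\calO_v)=1-\eta(\fp)q^{-1}$ by \eqref{eq:units}. Thus \eqref{eq:balls} equals $1-\eta(\fp)q^{-1-s}$.
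\end{proof}

\begin{lemma}\label{lem:real}
Let $v$ be real, and write $\alpha,\tau,y$ for the components at $v$. Then $W_{\alpha,v}(s)$ is holomorphic at $s=0$, with value $\gamma_v\Orb_\alpha(f_v)$. If $\alpha<0$, then
\[
W'_{\alpha,v}(0)=\tfrac12\gamma_v\nu_v\,e^{2\pi i\alpha\tau}\int_{|\alpha|}^\infty e^{-4\pi yu}\,\frac{du}u.
\]
\end{lemma}

\begin{proof}
Put $\zeta=-2\pi i(b+\tau)$. By \eqref{eq:weil} and \eqref{eq:polar},
\[
y^{-1/2}\Phi_v^\kappa(w_0n(b)g_\tau,s)
=\gamma_v\nu_v\int_0^\infty e^{-\zeta t}\,dt\cdot\frac{y^{s/2}}{|b+\tau|^s}
=\gamma_v\nu_v(2\pi\sqrt y)^s\,\zeta^{-1-s/2}\,\bar\zeta^{-s/2}.
\]
For $\mathrm{Re}\,s>1$, the formula $\zeta^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}e^{-\zeta t}dt$ exhibits the last two factors as Fourier transforms of square-integrable functions. Plancherel's formula gives
\[
W_{\alpha,v}(s)=\frac{\gamma_v\nu_v\,e^{2\pi i\alpha\tau}(2\pi\sqrt y)^s}{\Gamma(1+s/2)}\cdot
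\frac1{\Gamma(s/2)}\int_{\max(0,-\alpha)}^\infty u^{s/2-1}k_s(u)\,du,
\]
where $k_s(u)=(u+\alpha)^{s/2}e^{-4\pi yu}$. If $\alpha<0$, the integral is holomorphic for $\mathrm{Re}\,s>-2$, and the claims follow from $\Gamma(s/2)^{-1}=s/2+O(s^2)$. If $\alpha>0$, integration by parts turns the factor after the dot into $-\Gamma(1+s/2)^{-1}\int_0^\infty u^{s/2}k_s'(u)\,du$. This is holomorphic for $\mathrm{Re}\,s>-2$ and equals $k_0(0)=1$ at $s=0$. Hence $W_{\alpha,v}(0)=\gamma_v\nu_ve^{2\pi i\alpha\tau}=\gamma_v\Orb_\alpha(f_v)$.
\end{proof}

\subsection{Green functions and special cycles}

Let $v$ be non-split and $0\ne x\in\calV_v'$. If $v$ is finite, let $\varpi$ be a uniformizer of $E_v$ and $q_E$ its residue cardinality. Sankaran's local Green function is
\[
G_v(x)=\log q_E\int_{\lambda\in E_v^\times,\ |\lambda|\ge1}\varphi_v(\lambda x)\,d^\times\lambda
=\log q_E\cdot\#\{k\ge0:\varpi^{-k}x\in\calL_v\},
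\]
where $\calO_{E_v}^\times$ has volume one. If $v$ is real, we take Kudla's Green function with its exponential factor:
\[
G_v(x)=e^{2\pi i\tau_vQ'(x)}\int_1^\infty e^{-4\pi y_v|Q'(x)|u}\,\frac{du}u.
\]

\begin{definition}
For non-split $v$, put $\Psi^{(v)}=G_v\otimes\bigotimes_{w\ne v}f_w$ and
\begin{equation}\label{eq:green}
g_v(\alpha,\tau)(z)=\sum_{x\in\bbV_z^{(v)},\ Q(x)=\alpha}\Psi^{(v)}(\beta_zx).
\end{equation}
The special cycle $\widehat Z(\alpha,\tau)$ is given by these Green functions, together with zero at the split places.
\end{definition}

\begin{remark}\label{rem:arch}
This is the construction of \cite[\S4.2]{San}, after cancelling powers of $y_w$ by means of $\omega(g_{\tau,w})\varphi_w=y_w^{1/2}f_w$. That paper specifies Kudla's function at real places, as we do. Its displayed formulas omit the $i$ in the exponential, and the displayed integral is half of Kudla's. The halved function gives the same degree if each complex place of $E$ is counted once for each of its two embeddings.
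\end{remark}

\begin{proposition}\label{prop:key}
Suppose that $\calV_v$ does not represent $\alpha$. Then, for the section $\Phi^*$,
\[
W'_{\alpha,v}(0)=\tfrac12\gamma_v\Orb_\alpha(G_v),
\]
where the orbital integral is taken in $\calV_v'$.
\end{proposition}

\begin{proof}
The place $v$ is non-split. Choose $x\in\calV_v'$ with $Q'(x)=\alpha$, so that $\Orb_\alpha(G_v)=\nu_vG_v(x)$. For real $v$ the claim is Lemma \ref{lem:real}.

Let $v$ be finite, and put $a=\ord\alpha-\ord\fa$. We have $\calL_v=Q^{-1}(\fa)$ and $\fc=\fa\fp^e$. Since $\alpha$ is not represented, $\Orb_t(f_v)$ equals $\nu_v$ if $t\in\fa$ and $t/\alpha$ is not a norm, and is zero otherwise. If $a<0$, then $x\notin\calL_v$ and every ball $\alpha+\fp^n\fc$ misses $\fa$, so both sides vanish.

Suppose $a\ge0$. If $v$ is ramified, then $q_E=q$, and $\varpi^{-k}x\in\calL_v$ means $k\le a$. If $v$ is inert, then $q_E=q^2$, the integer $a$ is odd, and the condition is $2k\le a-1$. In both cases
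\[
G_v(x)=(a+1)\log q.
\]
On the other side, the balls $\alpha+\fp^n\fc$ lie in $\fa$, and they are the sets $\alpha(1+\fp^i)$ for $i\ge e-a$. Let $\mu_i$ be the proportion of non-norms in $1+\fp^i$, for additive Haar measure. Lemma \ref{lem:finite}(ii) says that
\[
W'_{\alpha,v}(0)=\gamma_v\nu_v\log q\sum_{i\ge e-a}\mu_i.
\]
For $i\ge1$, the set $1+\fp^i$ is a group of units on which $\eta_v$ is a character. So $\mu_i=\frac12$ if $1\le i\le e$, and $\mu_i=0$ if $i>e$. For $i\le0$ we have $1+\fp^i=\fp^i$, and multiplication by $\varsigma_v$ exchanges norms and non-norms. So $\mu_i=\frac12$ if $v$ is ramified, and $\mu_{i-1}+\mu_i=1$ if $v$ is inert.

Only the $a+1$ terms with $e-a\le i\le e$ remain. In the ramified case each is $\frac12$. In the inert case $e=0$ and $a+1$ is even, so they fall into pairs with sum $1$. Either way their sum is $(a+1)/2$, as required.
\end{proof}

\subsection{Proof of the main theorem}

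\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be a finite set of places outside which every place is good. By \eqref{eq:euler} and Lemma \ref{lem:finite}(iii),
\begin{equation}\label{eq:finiteproduct}
E_\alpha(\tau,s,\Phi^*)=L^S(s+1,\eta)^{-1}\prod_{w\in S}W_{\alpha,w}(s),
\end{equation}
and every factor is holomorphic at $s=0$.

Let $\Diff(\alpha)\subset S$ be the set of places $v$ at which $\calV_v$ does not represent $\alpha$, that is, at which $\calV_v\not\simeq(E_v,\alpha N)$. It is non-empty by incoherence. By Hasse's norm theorem, $\bbV_z^{(v)}$ represents $\alpha$ if and only if $\Diff(\alpha)=\{v\}$. If $\#\Diff(\alpha)\ge2$, then all the sums \eqref{eq:green} are empty and two factors of \eqref{eq:finiteproduct} vanish at $s=0$. Both sides of the theorem are then zero.

Suppose $\Diff(\alpha)=\{v\}$, with $v$ finite or real, and put
\[
P=\Orb_\alpha(G_v)\prod_{w\in S,\ w\ne v}\Orb_\alpha(f_w).
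\]
Weil's product formula for the global line $(E,\alpha N)$ gives $\prod_{w\in S}\gamma_w=\eta_v(\varsigma_v)=-1$. We differentiate \eqref{eq:finiteproduct} using Lemmas \ref{lem:finite} and \ref{lem:real} and Proposition \ref{prop:key}, and find
\begin{equation}\label{eq:analytic}
E'_\alpha(\tau,0,\Phi^*)=-\frac P{2L^S(1,\eta)}.
\end{equation}

On the geometric side only $g_v=g_v(\alpha,\tau)$ contributes. For each $z$ choose $x_z\in\bbV_z^{(v)}$ with $Q(x_z)=\alpha$. Every $h\in H(\bbA_F)$ permutes $\calM(\bbC)$, and $\Psi^{(v)}$ is invariant under $\widehat\calO_E^\times$. So \eqref{eq:equiv} gives
\[
\deghat\widehat Z(\alpha,\tau)=\sum_zg_v(hz)=\sum_z\ \sum_{\delta\in H(F)}\Psi^{(v)}(\delta h\,\beta_zx_z).
\]
The summands are non-negative up to the common factor $\prod_{w\mid\infty}e^{2\pi i\alpha_w\tau_w}$. We may therefore integrate over $h\in[H]$ and unfold:
\[
\vol[H]\cdot\deghat\widehat Z(\alpha,\tau)=\sum_z\int_{H(\bbA_F)}\Psi^{(v)}(h\,\beta_zx_z)\,dh=\#\calM(\bbC)\cdot P.
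\]
In the last step each place $w\notin S$ contributes $1$, because the vectors in $\calL_w$ with $Q=\alpha$ form one $H(\calO_w)$-orbit. Since $\vol[H]=2L^S(1,\eta)$, comparison with \eqref{eq:analytic} proves the theorem.
\end{proof}

\begin{remark}
At non-neat level, each point $z$ is weighted by $1/\#\mathrm{Aut}(z)$, both in the degree and in $\#\calM(\bbC)$. These weights are invariant under $[H]$, so the proof is unchanged.
\end{remark}

\section{Examples}

The proof of Theorem \ref{thm:main} is complete. This section compares normalizations and checks the constants in a known case.

\subsection{Other choices of $\kappa$, and Sankaran's section}

\begin{proposition}\label{prop:compare}
Let $\kappa$ be any finite idele, and put $j_v=\ord_v(\kappa_v^*/\kappa_v)$. Then $E'_\alpha(\tau,0,\Phi^\kappa)=E'_\alpha(\tau,0,\Phi^*)$ unless $\Diff(\alpha)=\{v\}$ for a finite place $v$ with $j_v\ne0$. In that case, for $S$ large enough,
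\begin{equation}\label{eq:error}
E'_\alpha(\tau,0,\Phi^\kappa)-E'_\alpha(\tau,0,\Phi^*)
=-\frac{\mathrm{sgn}(j_v)\log q_v}{L^S(1,\eta)}\Bigl(\sum_IA(I)\Bigr)\prod_{w\in S,\ w\ne v}\Orb_\alpha(f_w),
\end{equation}
where $I$ runs over the $|j_v|$ fractional ideals contained in exactly one of $\kappa_v\fd_v^{-1}$ and $\kappa_v^*\fd_v^{-1}$.

The identity of Theorem \ref{thm:main} holds for $\Phi^\kappa$ and all $\alpha$ if and only if $j_v=0$ at every finite non-split place.
\end{proposition}

\begin{proof}
Formula \eqref{eq:finiteproduct} holds for $\Phi^\kappa$, and the values $W_{\alpha,w}(0)$ do not depend on $\kappa$. So the first two assertions follow from Lemma \ref{lem:finite}(ii).

Now suppose $j_v\ne0$ at a finite non-split place. Take $0\ne x\in\bbV_z^{(v)}$ and $\alpha=Q(x)$, so that $\Diff(\alpha)=\{v\}$. After multiplying $x$ by a suitable positive integer, we have $(\beta_zx)_w\in\calL_w$ for all finite $w$, and $\alpha$ lies in each ideal $I$ of \eqref{eq:error}. Then $\Orb_\alpha(f_w)\ne0$ for $w\ne v$, and $A(I)=\vol(\calL_v\cap Q^{-1}(I))/\vol(I)>0$. Hence \eqref{eq:error} is non-zero.
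\end{proof}

Write $\Phi^\flat$ for the section printed in \cite[\S4.1]{San}. It equals ours at split and real places. At a finite non-split place, identify $(\calV_v,\langle\cdot,\cdot\rangle)$ with $(E_v,\theta x\bar y)$, where $\theta\in\{1,\varsigma_v\}$, and write $\calL_v=t\calO_{E_v}$. By its definition, $\Phi_v^\flat$ is congruent modulo $s^2$ to
\begin{equation}\label{eq:flat}
|t|^{1-s}\chi(t)\,\Phi^0\bigl(g\psm{t^{-1}&0\\0&\bar t},s\bigr),
\end{equation}
with equality for almost all $v$. Here $|t|=|Nt|^{1/2}$, the character $\chi$ is the one defining the Weil representation of $U(1,1)$, and $\Phi^0(g,s)=\Phi^0(g,0)\max(|c|,|d|)^{-s}$ is the standard section attached to $\mathbf 1_{\calO_{E_v}}$.

The value of \eqref{eq:flat} at $s=0$ is $\omega(g)\varphi_v(0)$, and the argument of $\Phi^0$ has bottom row $(c/t,d\bar t)$. So \eqref{eq:flat} is the section \eqref{eq:section} with $\kappa_v=Nt$. Terms divisible by $s^2$ do not affect $E'_\alpha(\tau,0)$, since the Whittaker integral of a section at a finite place is entire. (On all large shells $|b|=q^k$ the integrand is a multiple of $\eta_v(b)\psi_v(-\alpha b)$, and integrates to zero.) Proposition \ref{prop:compare} therefore applies to $\Phi^\flat$, with
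\[
j_v=\ord_v(\theta/2)+\ord_v\fd_v+e_v.
\]
This vanishes for almost all $v$, but not always.

\subsection{The series of Kudla, Rapoport and Yang}\label{sec:KRY}

Let $E=\bbQ(\sqrt{-\ell})$ for a prime $\ell>3$ with $\ell\equiv3\pmod4$, and let $h_E$ be its class number. The data attached to CM elliptic curves in \cite[\S5.1]{San} have $(\calL_p,Q)=(\calO_{E_p},-N)$ for every prime $p$. So $\Phi^*$ is the standard section.

Let $\rho(n)$ be the number of ideals of $\calO_E$ of norm $n$. For a non-zero integer $\alpha$ and $p\ne\ell$, the quantity $L_p(1,\eta)\Orb_\alpha(f_p)$ counts the ideals of $\calO_{E_p}$ of norm $\alpha\bbZ_p$. Also $\nu_\infty=2\pi$, $\nu_\ell=2/\sqrt\ell$, and the Dirichlet $L$-value is $L(1,\eta)=\pi h_E/\sqrt\ell$. Thus \eqref{eq:analytic} becomes
\[
-h_E\,E'_\alpha(\tau,0,\Phi^*)=2e^{2\pi i\alpha\tau}\cdot
\begin{cases}
\rho(\alpha/p)(\ord_p\alpha+1)\log p,&\Diff(\alpha)=\{p\},\ p\text{ inert},\\
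\rho(\alpha)(\ord_\ell\alpha+1)\log\ell,&\Diff(\alpha)=\{\ell\},\\
\rho(-\alpha)\int_1^\infty e^{-4\pi|\alpha|yu}\,du/u,&\Diff(\alpha)=\{\infty\}.
\end{cases}
\]
These are the coefficients found in \cite{KRY}.

Finally, take $\ell=7$ and multiply every Hermitian form in the data by the inert prime $3$. This preserves the hypotheses of Section \ref{sec:data}, after pulling back to neat level if desired. Now $\Diff(1)=\{3\}$ and $1\notin\fa_3=3\bbZ_3$, so $\widehat Z(1,\tau)=0$. For $\Phi^\flat$ the constant $\kappa_3$ is a unit. Here $A(\bbZ_3)=\vol(\calL_3)=\frac13$ and $A(3^n\bbZ_3)=0$ for $n\ge1$, so $W_{1,3}(s)=\frac13\gamma_3(1-3^{-s})$. It follows that
\[
E'_1(\tau,0,\Phi^\flat)=-\log3\cdot e^{2\pi i\tau}\ne0,
\]
whereas $E'_1(\tau,0,\Phi^*)=0$, as Theorem \ref{thm:main} requires.

\end{document}
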